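\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\ep}{\epsilon}

\title{The $\theta$-Dependence of the QCD Vacuum Energy:\\ Three Loops, and Logarithms to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The vacuum energy of QCD is computed as a function of $\theta$ to three loops in two-flavor chiral perturbation theory, with $m_u\neq m_d$. This function, the axion potential, was previously known to one loop, and its curvature at $\theta=0$ to two. The main graphs are first evaluated in a sigma model and tested in zero and one dimensions. It is then shown that, at every order and for any $\theta$, the three highest powers of the chiral logarithm are fixed by the fourth powers of the physical pion masses. Consequences for the axion mass and self-coupling are worked out.
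\end{abstract}

\section{Introduction}

The simplest quantity which shows that the $\theta$ parameter of QCD is physical is the vacuum energy density, $E(\theta)$. If there is an axion, it is also the axion potential. Dine's lectures \cite{dine} estimate it by current algebra, to first order in the quark masses. For two light flavors the complete answer at that order is \cite{lo}
\begin{equation}
E(\theta)=-F^2m^2,\qquad m^2=M^2\sqrt{1-y},\qquad y=(1-\Delta^2)\sin^2\frac\theta2 .
\label{lo}
\end{equation}
Here $M^2=B(m_u+m_d)$, $\Delta=(m_d-m_u)/(m_d+m_u)$, and $F$ and $B$ are the two constants of the lowest order chiral lagrangian. The corrections form a series,
\begin{equation}
E(\theta)={\rm const}+F^2m^2\Big(-1+\sum_{n\ge1}x^ne_n\Big),\qquad
x=\frac{m^2}{16\pi^2F^2},\qquad L=\ln\frac{m^2}{\mu^2},
\label{series}
\end{equation}
in which $e_n$ is a polynomial of degree $n$ in $L$ and requires graphs with up to $n$ loops.

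Guo and Mei\ss ner found $e_1$ \cite{gm}. It was applied to the axion in \cite{precisely} and extended to more flavors in \cite{lu}. Gorghetto and Villadoro computed one Taylor coefficient, the topological susceptibility $E''(0)$, to two loops \cite{gv}. The combined chiral and large $N_c$ expansion has been carried to next-to-next-to-leading order for the first two cumulants \cite{largeN}, but that order involves only one loop. To our knowledge the function $E(\theta)$ has not been computed beyond one loop; see \cite{bonanno} for a current review. We obtain two results.
\begin{itemize}
\item We compute $e_2$ and $e_3$ in closed form, for arbitrary $\theta$ and $m_u/m_d$ (eqns.~\ref{e2} and \ref{e3}). This adds two orders to the axion potential and one to the axion mass.
\item We show that, at every order $n$, the terms $L^n$, $L^{n-1}$ and $L^{n-2}$ of $e_n$ obey
\begin{equation}
\frac{\partial E}{\partial L}=\frac{1}{64\pi^2}\Big(2M_{\pi^\pm}^4(\theta)+M_{\pi^0}^4(\theta)\Big).
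\label{relation}
\end{equation}
The derivative acts only on the explicit logarithms, and the masses are the {\it pole} masses. Through three loops the relation holds without remainder.
\end{itemize}

Several earlier calculations are close to these, all at $\theta=0$ and $m_u=m_d$. Gerber and Leutwyler used three loop vacuum graphs to find the pressure of the pion gas \cite{gerber}. Bijnens and Hermansson Truedsson computed the pion mass to three loops \cite{bht}. Bijnens and Carloni computed the leading logarithms of the mass and of the condensate, separately, through five loops \cite{bc}; eqn.~\ref{relation} turns one of their series into the other. With tree level masses, eqn.~\ref{relation} is the familiar one loop formula \cite{cw}. An integral of $M_\pi^4$ over $\ln\mu^2$ also occurs in a conjecture of Bijnens and Vladimirov about the leading logarithms of the nucleon mass \cite{bv}. Our use of the renormalization group follows Weinberg, and B\"uchler and Colangelo \cite{rg}.

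We work throughout in Euclidean chiral perturbation theory, regulated in $d=4-2\ep$ dimensions, and take its order by order renormalizability as given. Electromagnetism is neglected.

\section{A Sigma Model Detour}

The difficult graphs are those built from the lowest order lagrangian alone. They depend on $\theta$ only through $m$, so we can study them first in the $O(4)$ model
\begin{equation}
{\cal L}_2=\frac{F^2}{2}(\partial_\mu\Phi)^2-F^2m^2\Phi_0,\qquad \Phi\cdot\Phi=1 .
\label{L2}
\end{equation}
In intermediate steps we use units in which $m=1$, and write
\[
E=-F^2+E_1+E_2/F^2+E_3/F^4+\dots
\]

\subsection{Graphs Which Factorize}

Put $\Phi=(\sqrt{1-\sigma/F^2},\,\phi_i/F)$, with $\sigma=\phi_i\phi_i$. The measure is trivial in dimensional regularization. The interaction is $V_4/F^2+V_6/F^4+\dots$, where
\begin{equation}
V_4=\tfrac18(\partial\sigma)^2+\tfrac18\sigma^2,\qquad
V_6=\tfrac18\sigma(\partial\sigma)^2+\tfrac1{16}\sigma^3 .
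\end{equation}
With $\int_p=\int d^dp/(2\pi)^d$ and $C=(4\pi)^{\ep-2}\Gamma(1+\ep)$, the one loop integrals are
\begin{equation}
A=\int_p\frac1{p^2+1}=-\frac{C}{\ep(1-\ep)},\qquad \int_p\frac1{(p^2+1)^2}=-(1-\ep)A .
\end{equation}
At coincident points $\langle\partial_\mu\phi_i\,\partial_\nu\phi_j\rangle=-\delta_{ij}\delta_{\mu\nu}A/d$. Wick's theorem gives $\langle\sigma^2\rangle=15A^2$, $\langle(\partial\sigma)^2\rangle=-12A^2$, $\langle\sigma^3\rangle=105A^3$ and $\langle\sigma(\partial\sigma)^2\rangle=-60A^3$. So
\begin{equation}
E_1=\frac{3A}{d},\qquad E_2=\langle V_4\rangle=\frac38A^2,\qquad \langle V_6\rangle=-\frac{15}{16}A^3 .
\end{equation}
Contracting one pair of fields in $V_4$ gives the self-energy $\Sigma_1=A(p^2+1)+A/2$. The chain of three loops therefore contributes to $E_3$
\begin{equation}
-\frac34\int_p\frac{\Sigma_1^2}{(p^2+1)^2}=-\frac{9+3\ep}{16}A^3 .
\label{chain}
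\end{equation}

\subsection{The Basketball}

In the remaining graph, the ``basketball,'' two quartic vertices are joined by four lines. Call the momenta $k_1,\dots,k_4$, with $\sum k_r=0$, and define
\begin{equation}
D_r=k_r^2+1,\qquad I[{\cal N}]=\int_{k_1,k_2,k_3}\frac{{\cal N}}{D_1D_2D_3D_4},\qquad J=I[1].
\end{equation}
The invariants $s=s_1=(k_1+k_2)^2$, $s_2=(k_1+k_3)^2$ and $s_3=(k_1+k_4)^2$ add up to $\sum D_r-4$. With $X_r=s_r+1$, the vertex is
\[
\Gamma_{ijkl}=\delta_{ij}\delta_{kl}X_1+\delta_{ik}\delta_{jl}X_2+\delta_{il}\delta_{jk}X_3 .
\]
The graph equals $-I[\Gamma^2]/48$, where $\Gamma^2=6\sum X_r^2+3(\sum X_r)^2$. Since $I[D_1]=A^3$, $I[D_1^2]=-2A^3$ and $I[D_1D_2]=0$, we have
\begin{equation}
I\big[(\textstyle\sum X_r)^2\big]=J-16A^3 .
\end{equation}

For the other term we integrate by parts \cite{ibp}. We have $I[s^q]=\int_ps^q\,\Pi(s)^2$, where $s=p^2$ and $\Pi=(C/\ep)\int_0^1dz\,[1+z(1-z)s]^{-\ep}$ is the one loop bubble. It satisfies
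\begin{equation}
s(s+4)\Pi'=-(2+\ep s)\Pi-(d-2)A .
\label{ode}
\end{equation}
Let $\Pi_1$ and $\Pi_2$ be two solutions of this equation. Integrating $s^{q+1}(s+4)(\Pi_1\Pi_2)'$ with the measure $s^{d/2-1}ds$ gives
\begin{equation}
\Big(\frac{3d}2+q-3\Big)\int_ps^{q+1}\Pi_1\Pi_2
=-2(d+2q-2)\int_ps^q\Pi_1\Pi_2+(d-2)A\int_ps^q(\Pi_1+\Pi_2).
\label{rec}
\end{equation}
Take $\Pi_1=\Pi_2=\Pi$, and use $\int_p\Pi=A^2$ and $\int_ps\Pi=-2A^2$. Then
\begin{equation}
I[s]=\frac43(A^3-J),\qquad I[X_1^2]=\frac{(d+20)J-16(d-1)A^3}{3(3d-4)} .
\end{equation}
The sum of the three graphs, in any dimension, is
\begin{equation}
E_3=\Big(\frac{3d-60}{32}+\frac{5d-6}{3d-4}\Big)A^3-\frac{5d+36}{16(3d-4)}\,J\equiv wA^3 .
\label{E3sigma}
\end{equation}

The integral $J$ is known. So is the two loop sunset integral $J_{\rm os}$, with three unit masses and external momentum $p^2=-1$, which we will need later (\cite{masters}; eqns.~(36) and (37) of \cite{bht}, continued to Euclidean space):
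\begin{align}
J&=C^3\Big(\frac2{\ep^3}+\frac{23}{3\ep^2}+\frac{35}{2\ep}+\frac{275}{12}+O(\ep)\Big),\nonumber\\
J_{\rm os}&=-C^2\Big(\frac3{2\ep^2}+\frac{17}{4\ep}+\frac{59}8+O(\ep)\Big).
\label{masters}
\end{align}
Thus $J/A^3=-2-\frac53\ep-\frac12\ep^2+\frac{103}{12}\ep^3+\dots$, and
\begin{equation}
w=\frac98+\frac{53}{48}\ep+\frac{203}{192}\ep^2-\frac{2305}{768}\ep^3+O(\ep^4).
\label{w}
\end{equation}

\subsection{Zero and One Dimensions}

Eqn.~\ref{E3sigma} can be tested in two soluble cases.
\begin{itemize}
\item For $d=0$, $A=J=1$, and it gives $E_3=3/16$. The path integral is now an integral over $S^3$, proportional to the Bessel function $I_1(F^2)/F^2$. The expansion of $-\ln I_1(F^2)$ contains $3/(8F^2)+3/(16F^4)$, as it should.
\item For $d=1$, $A=1/2$ and $J=1/32$, and it gives $E_3=-9/512$. This is a pendulum on $S^3$, whose radial equation is Mathieu's. Up to a term proportional to $1/F^2$, the ground state energy is $\lambda/8F^2$, where \cite{dlmf}
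\[
\lambda=-2\eta^2+6\eta-\frac54-\frac9{32\eta}+\dots,\qquad \eta=2F^2 .
\]
The last term reproduces $-9/(512F^4)$.
\end{itemize}

\section{Real QCD}

\subsection{The Effective Theory and its Symmetries}

Move $\theta$ into the quark masses, and decompose
\[
\chi=2Be^{i\theta/2}\,{\rm diag}(m_u,m_d)=(S_0+i\vec S\cdot\vec\tau)+i(P_0+i\vec P\cdot\vec\tau).
\]
This defines two real four-vectors,
\[
S=M^2\big(\cos\tfrac\theta2,0,0,-\Delta\sin\tfrac\theta2\big),\qquad
P=M^2\big(\sin\tfrac\theta2,0,0,\Delta\cos\tfrac\theta2\big).
\]
Chiral transformations and charge conjugation act on $\Phi$, $S$ and $P$ as $O(4)$, and parity makes the lagrangian even in $P$.\footnote{Terms containing $\epsilon_{\mu\nu\rho\sigma}$ are odd in $P$. They need four independent momenta, and vanish in every graph which we have to evaluate.} We can therefore rotate to
\begin{equation}
S=m^2(1,0,0,0),\quad P=m^2(a,0,0,b),\qquad
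a=\frac{(1-\Delta^2)\sin\theta}{2(1-y)},\quad b=\frac{\Delta}{1-y}.
\label{ab}
\end{equation}
The lowest order lagrangian does not contain $P$, and is eqn.~\ref{L2}. At the next order, for constant sources \cite{gl},
\begin{equation}
{\cal L}_4=-\ell_1(\partial_\mu\Phi\cdot\partial_\mu\Phi)^2-\ell_2(\partial_\mu\Phi\cdot\partial_\nu\Phi)^2
-\ell_3(S\cdot\Phi)^2-\ell_7(P\cdot\Phi)^2-h_1S^2-h_3P^2 .
\end{equation}
For the moment all couplings are bare. Since $S^2+P^2$ is independent of $\theta$, only $h=h_1-h_3$ matters. The terms without derivatives are then exactly
\begin{equation}
-h-g_1+\frac1{F^2}\sum_ig_i\phi_i^2-\frac jF\,\phi_3\sqrt{1-\sigma/F^2},
\label{L4pot}
\end{equation}
where
\begin{equation}
g_1=g_2=\ell_3+\ell_7a^2,\qquad g_3=\ell_3+\ell_7(a^2-b^2),\qquad j=2\ell_7ab .
\end{equation}
We also write
\begin{equation}
G=\sum_ig_i=3\ell_3+\ell_7(3a^2-b^2),\qquad H=\sum_ig_i^2 .
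\end{equation}

We need ${\cal L}_6$ only to second order in $\phi$. Its quadratic part appears only inside a single loop, so it can be put on shell. The symmetries allow
\begin{gather}
F^2{\cal L}_6=-K-K_1ab\,\frac{\phi_3}F+\frac1{2F^2}\sum_i\omega_i\phi_i^2+\dots,\nonumber\\
K=K_0+K_aa^2+K_bb^2,\qquad R\equiv\sum_i\omega_i=3r_M+r_aa^2+r_bb^2 .
\label{L6}
\end{gather}
This defines seven constants, independent of $\theta$ and of the quark masses; $r_M$ is the usual constant in the two loop pion mass. In the basis of \cite{bce}, $K$ is the value of
\[
c_{10}\langle\chi_+^3\rangle+c_{11}\langle\chi_+^2\rangle\langle\chi_+\rangle+c_{17}\langle\chi_-^2\chi_+\rangle
+c_{18}\langle\chi_+\rangle\langle\chi_-^2\rangle+c_{19}\langle\chi_+\chi_-\rangle\langle\chi_-\rangle
\]
at $\chi_+=2(1-b\tau_3)$ and $\chi_-=2ia$, the brackets denoting flavor traces. So
\begin{equation}
K_0=16(c_{10}+2c_{11}),\quad K_a=-16(c_{17}+2c_{18}+2c_{19}),\quad K_b=16(3c_{10}+2c_{11}).
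\label{dict}
\end{equation}
Finally, ${\cal L}_8$ enters only at tree level. Its value is $-Q/F^4$, where $Q$ is a polynomial of degree two in $a^2$ and $b^2$ with constant coefficients.

\subsection{The Remaining Graphs}

Through two loops we now have
\begin{equation}
E_1=\frac{3A}d-g_1-h,\qquad E_2=\frac38A^2+GA-\frac{j^2}2-K .
\label{E12}
\end{equation}
The term $-j^2/2$ comes from exchange of $\phi_3$ at zero momentum. It accounts for the realignment of the vacuum. In $E_3$ there are four contributions besides $wA^3$.
\begin{itemize}
\item The vertices $\ell_1$ and $\ell_2$, fully contracted, give
\[
-\big[(9+6/d)\ell_1+(3+12/d)\ell_2\big]A^2 .
\]
\item In the chain, eqn.~\ref{chain}, the self-energy of $\phi_i$ becomes $\Sigma_1+2g_i$. This adds
\[
-\tfrac12(1+\ep)GA^2+(1-\ep)HA .
\]
\item The source of $\phi_3$ is corrected to $j/F+(K_1ab-\frac52jA)/F^3$, where we have contracted the cubic term of eqn.~\ref{L4pot}. The inverse propagator at zero momentum becomes $1+(\frac32A+2g_3)/F^2$. The exchange graph therefore adds
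\[
\tfrac{13}4j^2A+j^2g_3-jK_1ab .
\]
\item The quadratic part of ${\cal L}_6$ and the constant in ${\cal L}_8$ give $\frac12RA-Q$.
\end{itemize}
Cubic vertices are of order $1/F^3$, so graphs with two of them first appear in $E_4$. The list is complete, and
\begin{equation}
E_3=wA^3+C_2A^2+C_1A+C_0,
\label{E3}
\end{equation}
with
\begin{align}
C_2&=-(9+6/d)\ell_1-(3+12/d)\ell_2-\tfrac12(1+\ep)G,\nonumber\\
C_1&=(1-\ep)H+\tfrac{13}4j^2+\tfrac12R,\qquad C_0=j^2g_3-jK_1ab-Q .
\end{align}

\subsection{$\theta$-dependence of the Vacuum Energy}

We use the standard subtraction scheme \cite{gl,bce}. Say that a coupling in ${\cal L}_{2W+2}$ has weight $W$. Its bare value is $[(c\mu)^{-2\ep}/16\pi^2]^W$ times the sum of the renormalized coupling and pure poles, with $\ln c=-\frac12(\ln4\pi-\gamma_E+1)$. Our renormalized couplings are thus $\ell_i=16\pi^2l_i^r$, $c_i=(16\pi^2)^2c_i^r$, and so on. We take the same factor, with $W=1$, out of $A$, and collect all of these factors into $x^n$. What remains of $A$ is
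\begin{equation}
A\to\hat L-\frac1\ep,\qquad \hat L=L+O(\ep).
\end{equation}
The one loop counterterms are \cite{gl}
\begin{equation}
\ell_1\to\ell_1-\frac1{6\ep},\quad \ell_2\to\ell_2-\frac1{3\ep},\quad
\ell_3\to\ell_3+\frac1{4\ep},\quad h\to h-\frac1\ep,\quad \ell_7\to\ell_7 .
\end{equation}

The poles of $R$ are fixed by the pion masses. For $P=0$ these are \cite{mass,bht}
\begin{align}
\frac{M_\pi^2}{m^2}=1+x\Big(\frac L2+2\ell_3\Big)
+x^2\Big[&\frac{17}8L^2-\Big(\frac{49}{12}+14\ell_1+8\ell_2+3\ell_3\Big)L\nonumber\\
&+\frac{163}{96}+\ell_1+2\ell_2+\ell_3+r_M\Big]+\dots
\label{mass2}
\end{align}
Scale independence gives $\mu\,dr_M/d\mu=-7-28\ell_1-16\ell_2-6\ell_3$. Since the bare coupling does not depend on $\mu$, this corresponds to
\[
r_M\to r_M+\frac{17}{8\ep^2}-\frac1\ep\Big(\frac74+14\ell_1+8\ell_2+3\ell_3\Big).
\]
For $P\ne0$, the additional divergent graphs at this order contain a single $\ell_7$ vertex. Inserted once in an $O(3)$ invariant quantity, such as the sum of the three squared masses, a vertex can be replaced by its $O(3)$ average. By eqn.~\ref{L4pot} this just replaces $3\ell_3$ by $G$. Hence
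\begin{equation}
R\to R+\frac{51}{8\ep^2}-\frac1\ep\Big(\frac{21}4+42\ell_1+24\ell_2+3G\Big).
\end{equation}
With $T=\frac{21}2\ell_1+6\ell_2+\frac12G$, the coefficients in eqn.~\ref{E3} become
\begin{align}
C_2&=\frac{27}{8\ep}+\frac14-T+\Big(\frac5{16}-\frac34\ell_1-\frac32\ell_2-\frac G2\Big)\ep
+\Big(\frac5{32}-\frac38\ell_1-\frac34\ell_2\Big)\ep^2+O(\ep^3),\nonumber\\
C_1&=\frac{27}{8\ep^2}-\Big(\frac{45}{16}+2T\Big)\frac1\ep+H-\frac G2+\frac{13}4j^2+\frac R2-H\ep .
\end{align}

Now expand eqn.~\ref{E3} in $\hat L$. The coefficient of $\hat L^2$ is $C_2-3w/\ep$, and that of $\hat L$ is $C_1-2C_2/\ep+3w/\ep^2$. No local counterterm could remove a pole from either, and we have nothing left to adjust. Using eqn.~\ref{w}, the three possible poles have coefficients
\[
\tfrac{27}8-\tfrac{27}8,\qquad \tfrac{27}8-\tfrac{27}4+\tfrac{27}8,\qquad
-\tfrac{45}{16}-2T-\tfrac12+2T+\tfrac{53}{16},
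\]
and all vanish. So we may set $\hat L=L$. The poles in the remaining term have degree at most two in $a^2$ and $b^2$, and are absorbed by $Q$. Treating eqn.~\ref{E12} in the same way, we arrive at our first result:
\begin{align}
e_1&=\frac34L-\frac38-g_1-h,\label{e1}\\
e_2&=\frac38L^2+GL-\frac{j^2}2-K,\label{e2}\\
e_3&=\frac98L^3-\Big(\frac{49}{16}+\frac{21}2\ell_1+6\ell_2+\frac G2\Big)L^2\nonumber\\
&\quad+\Big(\frac{163}{64}+\frac32\ell_1+3\ell_2+\frac G2+H+\frac{13}4j^2+\frac R2\Big)L\nonumber\\
&\quad+\frac{2425}{768}-\frac38\ell_1-\frac34\ell_2+H+j^2g_3-jK_1ab-Q .\label{e3}
\end{align}
Eqn.~\ref{e1} is the known result \cite{gm}. All of the $\theta$-dependence is contained in $m$, $a$ and $b$.

The expansion requires $x$, $xa^2$ and $xb^2$ to be small. For fixed $\Delta\ne0$ and small quark masses, this holds uniformly in $\theta$. It fails near $\theta=\pi$ for nearly degenerate quarks, where the leading potential is flat and the power counting must be changed \cite{smilga}.

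\section{The Logarithms at All Orders}

The number $163/64$ in eqn.~\ref{e3} is $3/2$ times the number $163/96$ in eqn.~\ref{mass2}. This is an instance of eqn.~\ref{relation}. To state the general result, let $M_i$ be the three pole masses, and expand
\begin{equation}
\frac{\partial E}{\partial L}-\frac1{64\pi^2}\sum_iM_i^4=F^2m^2\sum_{n\ge1}x^n{\cal D}_n .
\label{Dn}
\end{equation}
We will show that {\it ${\cal D}_1={\cal D}_2={\cal D}_3=0$, and that for $n\ge4$, ${\cal D}_n$ has degree at most $n-4$ in $L$.} We first establish the relation for graphs with few loops but arbitrary vertices. The renormalization group then extends it.

\subsection{Cutting the Basketball}

Let ${\cal N}$ be any polynomial in the scalar products of the $k_r$. Let $I_r[{\cal N}]$ be the two loop integral obtained from $I[{\cal N}]$ by omitting $1/D_r$ and holding $k_r$ fixed on shell, $k_r^2=-1$. We claim that
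\begin{equation}
\Lambda[{\cal N}]=3I[{\cal N}]-A\sum_{r=1}^4I_r[{\cal N}]
\quad\hbox{is finite as }\ep\to0 .
\label{lemma}
\end{equation}
The idea, familiar from \cite{am}, is that cut and uncut integrals obey the same reduction formulas. There are four steps.

First, suppose that ${\cal N}$ is divisible by $D_1$. Then $I_1=0$. In $I$, each of the three remaining integrations gives $A$ times an on-shell angular average, so $I=AI_2=AI_3=AI_4$ and $\Lambda=0$. We may therefore set all $D_r=0$ inside $\Lambda$. Then ${\cal N}$ is a polynomial in $s_1,s_2,s_3$, or equivalently in $s$ and $\nu=v\cdot v'$, where $v=k_1-k_2$ and $v'=k_3-k_4$.

Second, let $p=k_1+k_2$, and let $z$ be the cosine of the angle between the parts of $v$ and $v'$ orthogonal to $p$. Neither $s$ nor any $D_r$ depends on $z$. Each of the five integrals in $\Lambda$ contains an integration over $z$ with weight $(1-z^2)^{(d-4)/2}$. Since $\int dz\,\partial_z[(1-z^2)^{(d-2)/2}\nu^t]=0$, each of them annihilates the polynomial
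\[
s^q\Big\{t\nu^{t-1}\,{\rm Gram}(p,v,v')-(d-2)\nu^t\big[s\nu-(p\cdot v)(p\cdot v')\big]\Big\},\qquad q,t\ge0 .
\]
When all $D_r$ vanish, $p\cdot v=p\cdot v'=0$ and $v^2=v'^2=-(s+4)$. So
\begin{equation}
(t+d-2)\,\Lambda[s^{q+1}\nu^{t+1}]=t\,\Lambda[s^{q+1}(s+4)^2\nu^{t-1}] .
\end{equation}
This reduces any numerator divisible by $s$ to powers of $s$. Every nonconstant monomial in $s_1,s_2,s_3$ is divisible by one of them, and $\Lambda$ is symmetric under permutations of the lines. So only the $\Lambda[s^q]$ remain.

Third, averaging $1/D_3$ over the direction of an on-shell $k_4$ gives $\tilde\Pi/2A$, where
\[
\tilde\Pi(s)=\frac{2A}s\,{}_2F_1\Big(1,\frac12;\frac d2;-\frac4s\Big).
\]
Thus $A\sum_rI_r[s^q]=2\int_ps^q\Pi\tilde\Pi$. The series in $1/s$ shows that $\tilde\Pi$ also solves eqn.~\ref{ode}. Moreover $\int_ps^q\tilde\Pi=2\int_ps^q\Pi$, because both sides are products of two tadpoles. When we apply eqn.~\ref{rec} to $\Lambda[s^q]=\int_ps^q(3\Pi^2-2\Pi\tilde\Pi)$, the inhomogeneous terms cancel, leaving
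\begin{equation}
\Big(\frac{3d}2+q-3\Big)\Lambda[s^{q+1}]=-2(d+2q-2)\,\Lambda[s^q] .
\end{equation}

Fourth, none of these steps involves division by a quantity which vanishes at $d=4$. So $\Lambda[{\cal N}]$ is a regular multiple of $\Lambda[1]=3J-4AJ_{\rm os}$. By eqn.~\ref{masters}, both $3J$ and $4AJ_{\rm os}$ equal
\[
C^3\Big(\frac6{\ep^3}+\frac{23}{\ep^2}+\frac{105}{2\ep}+O(1)\Big).
\]
This proves eqn.~\ref{lemma}.

\subsection{Arbitrary Vertices}

Now take the complete bare lagrangian, contact terms included, in a basis of operators homogeneous in $P$. Call a coupling a $P$-coupling if its operator contains $P$. Let $E^{(k)}$ be the sum of the vacuum graphs with $k$ loops. By dimensional analysis it depends on $L$ only through a factor $e^{-k\ep L}$, so
\begin{equation}
\frac{\partial E}{\partial L}=-\ep\sum_kkE^{(k)} .
\label{dL}
\end{equation}
Restore the mass in $A$, and let ${\cal E}(m^2)=m^2A(m^2)/d$ be the vacuum energy of one free field, so that ${\cal E}'=A/2$. We will show that
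\begin{equation}
\sum_kkE^{(k)}=\sum_i{\cal E}(M_i^2)-\frac1{48}\Lambda[\Gamma^2]+\dots,
\label{bare}
\end{equation}
where $\Gamma$ is now the complete quartic vertex at $P=0$. In the omitted terms, the number of loops plus the number of $P$-couplings is at least four. The function ${\cal E}$ counts as one loop.

At one loop, expand about the stationary point of the complete tree potential. The $O(2)$ which fixes $S$ and $P$ makes the quadratic form diagonal, with entries $Z_i(p^2)(p^2+\bar m_i^2)$. Order by order $\ln Z_i$ is a polynomial, and integrates to zero. So $E^{(1)}=\sum_i{\cal E}(\bar m_i^2)$, as required.

At two and three loops we need at most one $P$-coupling. Both sides of eqn.~\ref{bare} are $O(3)$ invariant, so we may replace that vertex by its $O(3)$ average. It is therefore enough to consider an $O(3)$ symmetric theory. This has a common tree mass $\bar m$ and only even vertices, and we absorb $Z$ in the field. The one loop self-energy $\Sigma_1(p^2)$ is a polynomial. The pole mass is
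\[
M_i^2=\bar m^2+\Sigma_1+\Sigma_2-\Sigma_1\Sigma_1'+\dots,
\]
with everything evaluated at $p^2=-\bar m^2$. Writing $A'=dA/d\bar m^2$,
\begin{equation}
\sum_i{\cal E}(M_i^2)=3{\cal E}(\bar m^2)+\frac32A\Sigma_1+\frac32A\Sigma_2
+\Big[\frac34A'\Sigma_1^2-\frac32A\Sigma_1\Sigma_1'\Big]+\dots
\end{equation}
The only two loop vacuum graph is the figure eight, $E^{(2)}=\frac34A\Sigma_1$, so the second term is $2E^{(2)}$.

At three loops there are the three graphs of section 2. We obtain $\Sigma_2$ by cutting one line of each, in all ways which leave a one-particle irreducible graph. When the cut line is a tadpole the result is a polynomial in $p^2$. Multiplying its on-shell value by $\frac32A$ then restores the vacuum graph, once for each such line.
\begin{itemize}
\item The graph with a six point vertex has three tadpoles, and is reproduced three times.
\item The chain has two tadpoles, and is reproduced twice. The square bracket equals $-\frac34\int_p\Sigma_1(p^2)^2/(p^2+\bar m^2)^2$, which is the chain once more.
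\item The basketball is $-I[\Gamma^2]/48$, and its cuts contribute $-A\sum_rI_r[\Gamma^2]/48$. Three times the first, minus the second, is $-\Lambda[\Gamma^2]/48$.
\end{itemize}
This establishes eqn.~\ref{bare}.

\subsection{The Role of the Renormalization Group}

${\cal D}_n$ is a polynomial in $L$ and the renormalized couplings. Consider a monomial in the couplings with total weight $W$, of which $N_P$ factors are $P$-couplings. Each coupling has weight at least one, so $W-N_P\ge0$. We use two properties of the counterterms of a coupling, and hence of its $\beta$-function:
\begin{itemize}
\item Every term has lower weight than the coupling itself. This is chiral power counting.
\item For a $P$-coupling, every term contains a $P$-coupling, because ${\cal L}_2$ does not contain $P$.
\end{itemize}
A graph of order $n$ with $k$ loops therefore produces only monomials with $n-W\ge k$, with strict inequality if a counterterm is used. Also, $N_P$ is at least the number of its $P$-vertices.

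Multiply eqn.~\ref{bare} by $-\ep$ and keep the monomials with $n-W+N_P\le3$. The omitted terms do not contribute to these. The term $\ep\Lambda$ contributes only with counterterm-free vertices, so it vanishes as $\ep\to0$, by eqn.~\ref{lemma}. Since the pole masses are finite, $-\ep\,{\cal E}(M_i^2)\to M_i^4/64\pi^2$. Comparing with eqns.~\ref{dL} and \ref{Dn}, we see that these monomials are absent from ${\cal D}_n$. Every monomial which is present has
\begin{equation}
0\le W-N_P\le n-4 .
\label{bound}
\end{equation}
In particular ${\cal D}_n=0$ for $n\le3$.

Let ${\cal R}=\sum_g(\mu^2dg/d\mu^2)\,\partial/\partial g$, summed over all couplings. Neither $E$ nor $M_i$ depends on $\mu$, so $\partial_L-{\cal R}$ annihilates both. It commutes with $\partial_L$, so it also annihilates ${\cal D}_n$. By the two properties above, ${\cal R}$ lowers $W-N_P$ by at least one. So for $n\ge4$, eqn.~\ref{bound} gives
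\begin{equation}
\partial_L^{\,n-3}\,{\cal D}_n={\cal R}^{\,n-3}\,{\cal D}_n=0,
\end{equation}
which completes the proof.

\subsection{Uses of the Relation}

The leading logarithms contain no couplings of positive weight, so they depend on $\theta$ only through $m$. With $\zeta=-xL$, those of the mass begin \cite{bc,bkl}
\[
M_\pi^2=m^2\Big(1-\frac12\zeta+\frac{17}8\zeta^2-\frac{103}{24}\zeta^3+\frac{24367}{1152}\zeta^4+\dots\Big).
\]
Squaring and integrating, we find
\begin{equation}
E=-F^2m^2\Big(1+\frac34\zeta-\frac38\zeta^2+\frac98\zeta^3-\frac{257}{128}\zeta^4+\frac{23}3\zeta^5+\dots\Big).
\end{equation}
The condensate is proportional to $dE/dm^2$, so its leading logarithms have coefficients $\frac32$, $-\frac98$, $\frac92$, $-\frac{1285}{128}$ and $46$. These agree with the direct five loop computation of \cite{bc}.

For the next logarithm, $L^{n-1}$, it is again enough to know the mass at $P=0$. Its coefficient is at most linear in the $\ell_i$. Before we take $\ep\to0$, the coefficient of the monomial $\ell_3$, or of $\ell_7$, in $e_n$ is a combination of $e^{-k\ep L}$ with $0\le k\le n-1$. The operator $\prod_{k=0}^{n-2}(\partial_L+k\ep)$ removes all terms except the last, and tends to $\partial_L^{\,n-1}$. So only graphs with $n-1$ loops and a single vertex from ${\cal L}_4$ matter. For $n\ge2$ we can average that vertex over $O(3)$, and then $\ell_3$ and $\ell_7$ appear only through $G$.

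As an example, the $x^3$ term in eqn.~\ref{mass2} is \cite{bht}
\[
\frac{103}{24}L^3-\Big(\frac{91}{24}+38\ell_1+11\ell_2-\frac{23}2\ell_3\Big)L^2+O(L).
\]
It follows that at four loops, for any $\theta$ and $\Delta$,
\begin{equation}
e_4=\frac{257}{128}L^4-\Big(\frac{35}{12}+\frac{45}2\ell_1+\frac{15}2\ell_2-\frac{19}8G\Big)L^3+O(L^2).
\end{equation}

\section{The Axion}

Write $E(\theta)-E(0)=\frac12\chi_t\theta^2(1+b_2\theta^2+\dots)$. An axion with decay constant $f_a$ has $m_a^2=\chi_t/f_a^2$ and quartic coupling $12b_2\chi_t/f_a^4$. In this section $x$ and $L$ are evaluated at $\theta=0$, and $\rho=1-\Delta^2$.

It is convenient to use $\tau=\ln(m^2/M^2)$ as the variable. From eqn.~\ref{ab},
\[
b^2=\Delta^2e^{-4\tau},\qquad a^2=(1+\Delta^2)e^{-2\tau}-1-b^2 .
\]
With derivatives taken at $\tau=0$,
\begin{equation}
\chi_t=-\frac\rho4E_\tau,\qquad b_2=-\frac1{12}+\frac\rho{16}\Big(2-\frac{E_{\tau\tau}}{E_\tau}\Big).
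\label{cumulants}
\end{equation}

\subsection{The Mass}

We find $\chi_t=\frac14\rho F^2M^2(1+\sum_nx^n\delta_n)$, where
\begin{equation}
\delta_n=-\Big(n+1+\frac\partial{\partial L}-2\rho\frac{\partial}{\partial a^2}-4\Delta^2\frac{\partial}{\partial b^2}\Big)e_n\Big|_{a=0,\;b=\Delta}.
\label{rule}
\end{equation}
The first two coefficients are
\begin{align}
\delta_1&=-\tfrac32L+2(\ell_3+h)-2\rho\ell_7,\nonumber\\
\delta_2&=-\tfrac98L^2-\big[\tfrac34+9\ell_3-(6-7\Delta^2)\ell_7\big]L-3\ell_3+\Delta^2\ell_7-4\rho\Delta^2\ell_7^2\nonumber\\
&\quad+3K_0-2\rho K_a-\Delta^2K_b .
\end{align}
With eqn.~\ref{dict}, these agree term by term with eqns.~(35) and (37) of \cite{gv}, which were obtained from two point functions. The three loop coefficient is new:
\begin{align}
\delta_3&=-\tfrac92L^3+\big[\tfrac{71}8+42\ell_1+24\ell_2+6\ell_3-3\rho\ell_7\big]L^2\nonumber\\
&\quad-\big[\tfrac{65}{16}-15\ell_1+3\ell_3+12\ell_3^2+6r_M-\rho r_a\nonumber\\
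&\qquad\quad-(3-4\Delta^2+12\rho\ell_3)\ell_7-2\Delta^2(11-9\Delta^2)\ell_7^2\big]L+\delta_3\big|_{L=0}.
\end{align}
The last term follows from eqns.~\ref{e3} and \ref{rule} as well, and contains the couplings in $Q$. For physical pions and $\mu=770$ MeV, $x\approx0.014$ and $L\approx-3.5$. The leading three loop logarithm then changes $\chi_t$ by about $5\times10^{-4}$ of its value. This is far below the uncertainty due to $\ell_7$ quoted in \cite{gv}, which is about one percent.

\subsection{The Self-Coupling}

Eqn.~\ref{cumulants} also determines $b_2$ through three loops. We display it through two, already one order beyond \cite{gm,precisely}:
\begin{equation}
b_2=-\frac{1+3\Delta^2}{48}+\frac\rho{16}\Big[x\beta_1+x^2(\beta_2-\delta_1\beta_1)+O(x^3)\Big],
\end{equation}
where $\beta_n=(\partial_\tau^2-\partial_\tau)(e^{(n+1)\tau}e_n)$ at $\tau=0$. Explicitly,
\begin{align}
\beta_1&=\tfrac32(L+1)-2(\ell_3+h)+2(1+3\Delta^2)\ell_7,\nonumber\\
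\beta_2&=\tfrac94L^2+\big[\tfrac{15}4+18\ell_3-(18+8\Delta^2)\ell_7\big]L+\tfrac34+15\ell_3-(12-15\Delta^2)\ell_7\nonumber\\
&\quad-4\Delta^2(5-9\Delta^2)\ell_7^2-6K_0+(6+2\Delta^2)K_a-2\Delta^2K_b .
\end{align}
The central values used in \cite{gv} correspond to $\Delta^2\approx0.13$, $\ell_3\approx0.17$, $h\approx-0.24$, $\ell_7\approx1.03$ and $(K_0,K_a,K_b)\approx(-0.5,-0.7,-1.3)$. These give $\beta_1\approx-0.7$, which is small because of a cancellation, and $\beta_2\approx60$. The one and two loop corrections are then of opposite sign, and each is roughly two percent of the leading value, $b_2\approx-0.029$. The $c_i$ are poorly known, so this indicates only the size of the effect.

\section{Conclusions: Outlook}

The $\theta$-dependence of the two-flavor vacuum energy is given through order $p^8$ by eqns.~\ref{e1}--\ref{e3}. Beyond that order, its three highest logarithms at $n$ loops follow from the pion masses at $n-1$ loops. We make no claim about the lower logarithms. At order $p^{10}$ they include graphs with two CP violating cubic vertices, and four loop graphs, which our argument does not cover.

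These results do not by themselves reduce the error on the axion mass. That error is controlled by $m_u/m_d$ and the low energy constants, and electromagnetic corrections \cite{gv} are larger than the three loop logarithm estimated above. The self-coupling is more sensitive: a prediction at the percent level needs the two loop term found here, together with better values of $\ell_7$, $K_0$, $K_a$ and $K_b$.

\end{document}
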